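\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{notat}[defi]{Notation}
\newtheorem{rmk}[defi]{Remark}
\newtheorem*{plan}{Organization of the paper}
\newtheorem*{conv}{Convention}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem*{thm2}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\ESC}{\mathcal{ESC}}
\newcommand{\Ebar}{\overline{Emb}_{c}(\R^{d}\,;\,\R^{n})}
\newcommand{\Ibar}{\overline{Imm}{}^{(l)}_{c}(\R^{d}\,;\,\R^{n})}
\DeclareMathOperator*{\holim}{holim}
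\DeclareMathOperator*{\hocolim}{hocolim}

\title{Extended Swiss-Cheese algebras and the convergence\\ of the Taylor tower for $(l)$-immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend Ducoulombier's relative delooping of bimodule mapping spaces to operads with arbitrary unary operations, and from the Swiss-Cheese operad to the extended Swiss-Cheese operad. We then prove that the manifold calculus tower of the space of long $(l)$-immersions from $\R^{d}$ to $\R^{n}$ converges when $n-d\geq 2$ and $(l-1)n-ld\geq 3$. If moreover $n-d\geq 3$, the pair formed by the long embeddings and the long $(l)$-immersions themselves is weakly equivalent to an explicit $\ESC_{d,d+1}$-algebra.
\end{abstract}

\section*{Introduction}

Let $\Ebar$ be the space of compactly supported embeddings modulo immersions, and let $\C_{d}$ be the little cubes operad. For $n-d\geq 3$, the convergence theorem of Goodwillie, Klein and Weiss \cite{GK,GW} and the work of Arone and Turchin \cite{AT} give
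\begin{equation}\label{emb}
\Ebar\simeq Ibimod^{h}_{\C_{d}}(\C_{d}\,;\,\C_{n}).
\end{equation}
The right-hand side can be delooped in two steps, which go back to Dwyer and Hess \cite{DH} and to Turchin \cite{T} for $d=1$:
\begin{equation}\label{two}
Ibimod^{h}_{\C_{d}}(\C_{d}\,;\,M)\simeq\Omega^{d}Bimod^{h}_{\C_{d}}(\C_{d}\,;\,M),
\qquad
Bimod^{h}_{O}(O\,;\,O')\simeq\Omega\, Operad^{h}(O\,;\,O').
\end{equation}
The first equivalence holds for a bimodule $M$ under $\C_{d}$ with $M(0)=\ast$. It is due to Ducoulombier and Turchin \cite{DT}; see also \cite{BW,DL}. The second is due to Ducoulombier \cite{D2} and requires $O'(1)\simeq\ast$.

The main theorem of \cite{D1} (Theorem 3.20 there) is a relative version of the second equivalence. From a map of two-coloured operads one gets an operad $O'$ under $O$ and an ($O$-$O'$) bimodule $M$ under $O$. If $O(1)$ and $O'(1)$ are contractible, the pair $\big(Bimod^{h}_{O}(O\,;\,O')\,;\,Bimod^{h}_{O}(O\,;\,M)\big)$ is weakly equivalent to a loop space and a relative loop space, hence to an algebra over the Swiss-Cheese operad $\SC_{1}$. Ducoulombier, Turchin and Willwacher \cite{DTW} give a related equivalence of $\SC_{1}$-algebras, again with contractible spaces of unary operations. The application in \cite{D1} concerns the space $\Ibar$ of long immersions without $l$-fold points, modulo immersions. Combined with \cite{DT}, it shows that for $n-d\geq 3$ the pair
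\begin{equation}\label{old}
\big(\,\Ebar\,;\,T_{\infty}\Ibar\,\big)
\end{equation}
is weakly equivalent to an $\SC_{d+1}$-algebra, where $T_{\infty}$ is the limit of the Taylor tower.

These results have three limitations. They assume contractibility in arity one. They only involve $\SC_{d+1}$, whereas the geometric pair carries an action of Willwacher's larger operad $\ESC_{d,d+1}$ \cite{Wi}; a relative delooping of this type is asked for in \cite[Section 1.2]{DT}. Finally, (\ref{old}) contains the limit of the tower and not the space of $(l)$-immersions, because the convergence of the tower for $l\geq 3$ was left open \cite[Section 1.1]{DT}. We remove the first two limitations, and we remove the third in an explicit range.

Let $G\subset O'(1)$ be the monoid of homotopy invertible elements, and let $X$ be the homotopy quotient of $Operad^{h}(O\,;\,O')$ by $G$. The superscript $\times$ below selects the components of bimodule maps which send the unit into $G$. To a diagram $X\to Y\to X\times X$ factoring the diagonal, called a reflexive graph, we attach two-sided relative loop spaces $\Omega^{d+1}(X\,;\,Y\,;\,X)$.

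\begin{thm2}[Theorem \ref{main}]
Let $O$ be a well pointed $\Sigma$-cofibrant operad, $O\to O'$ any map of operads and $M$ an ($O$-$O'$) bimodule under $O$. The pair
$$\big(\,Bimod^{h}_{O}(O\,;\,O')^{\times}\,;\,Bimod^{h}_{O}(O\,;\,M)\,\big)$$
is weakly equivalent to an explicit $\SC_{1}$-algebra $\big(\Omega X\,;\,\Omega(X\,;\,Y_{1})\big)$. If $M$ is an $O'$-bimodule under $O'$, it is weakly equivalent to an explicit $\ESC_{0,1}$-algebra $\big(\Omega X\,;\,\Omega(X\,;\,Y\,;\,X)\big)$.
\end{thm2}

\noindent When $O'(1)\simeq\ast$, the superscript can be dropped and $X\simeq Operad^{h}(O\,;\,O')$. For infinitesimal bimodules over $\C_{d}$ the superscript disappears in all cases, and one gets $\ESC_{d,d+1}$-algebras (Theorem \ref{maind}). Most of the work in this paper goes into the next statement.

\begin{thm2}[Theorem \ref{conv}]
Assume that $n-d\geq 2$ and $(l-1)n-ld\geq 3$, and set
$$\delta=\min\Big\{\,n-d-1\,,\ \frac{(l-1)n-ld-2}{l}\,\Big\}>0.$$
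The map $\Ibar\to T_{k}\Ibar$ is $\big(1+(k+1)\delta\big)$-connected. In particular the Taylor tower converges.
\end{thm2}

\noindent The range includes codimension two, for instance curves without triple points in $\R^{3}$. Putting the two results together, we can delete $T_{\infty}$ from (\ref{old}).

\begin{thm2}[Theorem \ref{appl}]
If $n-d\geq 3$ and $(l-1)n-ld\geq 3$, the pair $\big(\Ebar\,;\,\Ibar\big)$ is weakly equivalent to an explicit $\ESC_{d,d+1}$-algebra $\big(\Omega^{d+1}X\,;\,\Omega^{d+1}(X\,;\,Y\,;\,X)\big)$ with $X\simeq Operad^{h}(\C_{d}\,;\,\C_{n})$.
\end{thm2}

\noindent For $d\leq 3$ this covers every $l\geq 3$ in the range $n-d\geq 3$ of \cite{D1}. For any $d$ and $n$ in that range, it covers all but finitely many $l$. Remark \ref{open} lists what we do not prove.

The closest earlier work on convergence is that of Arone and \v Sar\v cevi\'c \cite{AS}. For $n-d\geq 2$ and $(l-1)n-ld\geq 2$, they show that the layers of the \emph{homological} tower become highly connected, without identifying its limit. The first stages of the tower are studied in \cite{SSV}. Our proof follows the plan used by Goodwillie and Weiss for embeddings \cite{GW}: general position, the higher Blakers--Massey theorem, and induction on handles. The difficulty is that restriction maps between spaces of $(l)$-immersions need not be fibrations. We replace all these spaces by open subsets of one space of immersions, which we stratify by simplicial complexes. The codimension of a stratum, counted as in Vassiliev's theory of discriminants \cite{V}, is then balanced against the connectivity of its complex.

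On the operadic side, the description of operad maps by moduli spaces of bimodules comes from Rezk \cite{Re}, Dwyer and Hess \cite{DH} and Robertson \cite{Ro}. Fibre sequences without a contractibility assumption appear in \cite{DH,Ho}, and the quotient by $SO(n)$ for framed operads appears in \cite{DTW}. So we claim no novelty for the delooping of the first space of the pair taken alone.

\begin{plan}
The \textit{first section} defines the extended Swiss-Cheese operad and its typical algebras. The \textit{second section} contains the relative deloopings. The \textit{third section}, which is independent of the first two, proves the convergence theorem. The \textit{last section} applies these results to embeddings and $(l)$-immersions.
\end{plan}

\begin{conv}
Spaces are compactly generated. For operads, bimodules and infinitesimal bimodules we use the definitions and the model structures of \cite{D1}. As there, two pairs are weakly equivalent if their corresponding spaces are. A map is $m$-connected if its homotopy fibres are $(m-1)$-connected; every space is $(-2)$-connected, and $(-1)$-connected means non-empty. A non-integral connectivity is rounded up. A cube is $m$-cartesian if the map from its initial vertex to the homotopy limit of the others is $m$-connected. It is $m$-cocartesian if the map from the homotopy colimit of the others to its terminal vertex is $m$-connected.
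\end{conv}

\section{The extended Swiss-Cheese operad}

We use a cubical version of the operad of \cite{Wi}. Put $J=[-1,1]$, $J_{-}=[-1,0]$ and $J_{+}=[0,1]$, and draw little cubes inside $J^{d+1}$.

\begin{defi}
For $d\geq 0$, the operad $\ESC_{d,d+1}$ has two colours $c$ and $o$. The operations with output $c$ have only inputs of colour $c$ and form the operad $\C_{d+1}$. The operations with output $o$ are the configurations in $\C_{d+1}$ such that each cube of colour $o$ maps the hyperplane $J^{d}\times\{0\}$ into itself. The compositions are those of $\C_{d+1}$.
\end{defi}

The cubes of colour $c$ may lie on either side of the hyperplane, and they may cross it. If, in operations with output $o$, we require them to lie in $J^{d}\times J_{-}$, we get a sub-operad isomorphic to $\SC_{d+1}$, because a cube of colour $o$ is determined by its lower half. So every $\ESC_{d,d+1}$-algebra is an $\SC_{d+1}$-algebra.

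Recall that a pointed map $Y_{1}\to X$ gives the typical $\SC_{d+1}$-algebra $\big(\Omega^{d+1}X\,;\,\Omega^{d+1}(X\,;\,Y_{1})\big)$, whose second space is $\Omega^{d}hofib(Y_{1}\to X)$. Here is the two-sided analogue.

\begin{const}\label{typ}
A \textit{reflexive graph} consists of pointed maps $s:X\to Y$ and $p_{-},p_{+}:Y\to X$ with $p_{\pm}\circ s=id$. Let $\Omega^{d+1}(X\,;\,Y\,;\,X)$ be the space of triples of maps
$$\alpha_{-}:J^{d}\times J_{-}\to X,\qquad \beta:J^{d}\times\{0\}\to Y,\qquad \alpha_{+}:J^{d}\times J_{+}\to X$$
which send $\partial J^{d+1}$ to the base points and satisfy $\alpha_{\pm}=p_{\pm}\circ\beta$ on the hyperplane. Thus
\begin{equation}\label{fib}
\Omega^{d+1}(X\,;\,Y\,;\,X)\cong\Omega^{d}\,hofib\big(\,(p_{-},p_{+}):Y\to X\times X\,\big).
\end{equation}

The pair $\big(\Omega^{d+1}X\,;\,\Omega^{d+1}(X\,;\,Y\,;\,X)\big)$ is an $\ESC_{d,d+1}$-algebra. Operations with output $c$ act as usual. Given an operation with output $o$, we build a new triple as follows. In a cube of colour $o$ we insert the rescaled input triple. In a cube of colour $c$, with rescaled input $a$, we take $\alpha_{\pm}=a$ on the two sides of the hyperplane and $\beta=s\circ a$ on the hyperplane. Elsewhere we take the base points. The result is a triple because $p_{\pm}\circ s=id$. It depends continuously on the data because the inputs are constant on the boundaries of the cubes. The operad axioms follow from the associativity of rescaling.
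\end{const}

\section{Relative delooping for arbitrary unary operations}

In this section $O$ is a well pointed $\Sigma$-cofibrant operad and $\eta_{1}:O\to O'$ is a map of operads. We replace operads and bimodules by their singular complexes. The derived mapping spaces do not change, since weakly equivalent $\Sigma$-cofibrant operads have Quillen equivalent categories of bimodules \cite{DFT}.

\begin{notat}
Let $G\subset O'(1)$ be the union of the components which are invertible in the monoid $\pi_{0}O'(1)$. Evaluation at the unit gives a map $Bimod^{h}_{O}(O\,;\,O')\to O'(1)$, and we write $Bimod^{h}_{O}(O\,;\,O')^{\times}$ for the preimage of $G$. Let $X$ be the derived mapping space from $O$ to $O'$ in the model category of coloured operads with varying sets of colours \cite{CM}, pointed by $\eta_{1}$.
\end{notat}

The inclusion of uncoloured operads into coloured operads with a marked colour is a left Quillen functor, whose right adjoint is the restriction to the marked colour. Moreover, the derived space of maps from the trivial one-coloured operad to $O'$ is $BG$. Hence there is a homotopy fibre sequence
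\begin{equation}\label{quot}
Operad^{h}(O\,;\,O')\longrightarrow X\longrightarrow BG.
\end{equation}
This is the sense in which $X$ is the homotopy quotient of $Operad^{h}(O\,;\,O')$ by $G$.

\subsection{Bimodules as algebras in right modules}

For a simplicial operad $Q$, let $Rmod_{Q}$ be the category of right $Q$-modules. We use three known facts.
\begin{itemize}
\item[$(F1)$] $Rmod_{Q}$ is a combinatorial simplicial symmetric monoidal model category, with weak equivalences and fibrations defined in each arity. The module $Q^{\otimes r}$ is free on one generator of arity $r$. The $O$-algebras in $Rmod_{Q}$ are the ($O$-$Q$) bimodules \cite{F}. Since $O$ is $\Sigma$-cofibrant, a cofibrant bimodule is cofibrant as a right module \cite[Corollary 5.5]{BM}.
\item[$(F2)$] Since $O$ is $\Sigma$-cofibrant, the $\infty$-category underlying the model category of $O$-algebras in $Rmod_{Q}$ is equivalent, compatibly with the forgetful functors, to the $\infty$-category of algebras over the operadic nerve of $O$ in the symmetric monoidal $\infty$-category underlying $Rmod_{Q}$ \cite[Theorem 7.11]{PS}. The latter is the operadic nerve of the simplicial operad of fibrant and cofibrant modules \cite[Section 4.1.7]{Lu}.
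\item[$(F3)$] The operadic nerve identifies the homotopy theory of coloured simplicial operads with that of $\infty$-operads \cite{CM,HM}.
\end{itemize}

\begin{lmm}\label{flat}
For every left $Q$-module $M$, the functor $-\circ_{Q}M$ preserves weak equivalences between cofibrant right $Q$-modules.
\end{lmm}

\begin{proof}
The generating acyclic cofibrations are the maps $K\times Q^{\otimes r}\to L\times Q^{\otimes r}$, where $K\to L$ is a horn inclusion. The functor sends them to the maps $K\times M^{\otimes r}\to L\times M^{\otimes r}$, which are acyclic cofibrations of simplicial sets in each arity. As it preserves colimits, it sends all acyclic cofibrations to weak equivalences. We conclude by Ken Brown's lemma.
\end{proof}

Let $\A$ be the quasi-category underlying the model category of ($O$-$O'$) bimodules. The operad $O'$ is an object of $\A$ through $\eta_{1}$.

\begin{pro}\label{moduli}
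\begin{itemize}
\item[$(i)$] There is a natural equivalence $Map_{\A}(O'\,;\,M)\simeq Bimod^{h}_{O}(O\,;\,M)$ for $M\in\A$. For $M=O'$, it restricts to an equivalence $Aut_{\A}(O')\simeq Bimod^{h}_{O}(O\,;\,O')^{\times}$.
\item[$(ii)$] The space $X$ is equivalent to the $\infty$-groupoid of those objects of $\A$ which are equivalent to $O'$ as right $O'$-modules. The base point corresponds to $O'$.
\end{itemize}
\end{pro}

\begin{proof}
The functor $-\circ_{O}O'$ is left Quillen, with right adjoint the restriction of the right action. Let $B\to O$ be a cofibrant replacement of $O$-bimodules. Both $B$ and $O$ are cofibrant right $O$-modules, so $B\circ_{O}O'\to O'$ is a weak equivalence by Lemma \ref{flat}. The adjunction gives the first assertion. A morphism of $\A$ is invertible exactly when its underlying map of right modules is. The monoid of endomorphisms of the right module $O'$ is $O'(1)$, by evaluation at the unit. This proves $(i)$.

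The right module $O'$ is fibrant and cofibrant. By $(F1)$, the space of maps from $O'^{\otimes r}$ to $O'$ is $O'(r)$, so its endomorphism operad is $O'$ itself. By $(F2)$, the objects of $\A$ considered in $(ii)$ are therefore the $O$-algebras with values in a full sub-operad equivalent to the nerve of $O'$. Their $\infty$-groupoid is the space of maps of $\infty$-operads from $O$ to $O'$, which is $X$ by $(F3)$.
\end{proof}

From now on, $X$ denotes the Kan complex of $\A$ described in $(ii)$, or its realization.

\subsection{The one-sided and two-sided deloopings}

\begin{const}\label{graph}
Let $M$ be an ($O$-$O'$) bimodule with a map of $O$-bimodules $O\to M$. We put
$$Y_{1}=X\times_{\A}\A_{/M}.$$
Its points are the pairs $(N\,;\,N\to M)$ with $N\in X$, and it is pointed by the induced map $O'\to M$.

Suppose now that $\eta_{2}:O'\to M$ is a map of $O'$-bimodules. By $(F1)$ and Lemma \ref{flat}, the functor $N\mapsto N\circ_{O'}M$ preserves weak equivalences between cofibrant ($O$-$O'$) bimodules. It thus defines a functor $\Phi:\A\to\A$, with $\Phi(O')\simeq M$ by the same lemma. The map $\eta_{2}$ induces a natural transformation $e:id\to\Phi$. We define $Y$ as the pullback
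$$Y=(X\times X)\times_{\A\times\A}Fun(\Delta^{1}\,;\,\A),$$
where the first copy of $X$ maps to $\A$ by the inclusion and the second by $\Phi$. Its points are the triples $\big(N_{-}\,;\,N_{+}\,;\,N_{-}\to\Phi(N_{+})\big)$. The projections $p_{\pm}$ and the map $s(N)=(N\,;\,N\,;\,e_{N})$ form a reflexive graph, pointed by $O'$.
\end{const}

\begin{thm}\label{main}
Let $O$ be a well pointed $\Sigma$-cofibrant operad and $\eta_{1}:O\to O'$ a map of operads.
\begin{itemize}
\item[$(a)$] If $M$ is an ($O$-$O'$) bimodule with a map of $O$-bimodules $O\to M$, then the pair
$$\big(\,Bimod^{h}_{O}(O\,;\,O')^{\times}\,;\,Bimod^{h}_{O}(O\,;\,M)\,\big)$$
is weakly equivalent to the $\SC_{1}$-algebra $\big(\Omega X\,;\,\Omega(X\,;\,Y_{1})\big)$.
\item[$(b)$] If $\eta_{2}:O'\to M$ is a map of $O'$-bimodules, then this pair is weakly equivalent to the $\ESC_{0,1}$-algebra $\big(\Omega X\,;\,\Omega(X\,;\,Y\,;\,X)\big)$.
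\end{itemize}
The superscript $\times$ can be dropped if $\pi_{0}O'(1)$ is a group. If $O'(1)$ is contractible, then $X\simeq Operad^{h}(O\,;\,O')$.
\end{thm}

\begin{proof}
By Proposition \ref{moduli}, we have $\Omega X\simeq Aut_{\A}(O')\simeq Bimod^{h}_{O}(O\,;\,O')^{\times}$.

The map $Y_{1}\to X$ is a right fibration over a Kan complex, hence a Kan fibration. Its fibre over the base point is $Map_{\A}(O'\,;\,M)\simeq Bimod^{h}_{O}(O\,;\,M)$. This proves $(a)$.

The map $Fun(\Delta^{1}\,;\,\A)\to\A\times\A$ is a conservative isofibration. So its pullback $Y\to X\times X$ is a Kan fibration. The fibre over the base point is $Map_{\A}(O'\,;\,\Phi(O'))\simeq Bimod^{h}_{O}(O\,;\,M)$. Together with (\ref{fib}), this proves $(b)$. The last two assertions follow from the definition of $G$ and from (\ref{quot}).
\end{proof}

\begin{rmk}
The setting of \cite[Theorem 3.20]{D1} is a two-coloured operad $\Theta$ under the operad $\mathcal{L}(O)$ of that paper. It is the case $O'=\Theta_{c}$ and $M=\Theta(c,\ldots,c\,;\,o)$ of $(a)$.

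In $(b)$, a point of $\Omega(X\,;\,Y\,;\,X)$ is a chain $O'\simeq N_{-}\to\Phi(N_{+})\simeq\Phi(O')$, and the equivalence composes this chain. So, up to homotopy, the two actions of $\Omega X$ are precomposition and postcomposition with automorphisms of $O'$. The restriction to invertible components is unavoidable if the loop product is to be composition: for the trivial operad $O$, the monoid $Bimod^{h}_{O}(O\,;\,O')=O'(1)$ is arbitrary.
\end{rmk}

\begin{thm}\label{maind}
Let $d\geq 1$ and $O=\C_{d}$. In the situation of Theorem \ref{main}, assume that $O'(0)=M(0)=\ast$. The pair
$$\big(\,Ibimod^{h}_{\C_{d}}(\C_{d}\,;\,O')\,;\,Ibimod^{h}_{\C_{d}}(\C_{d}\,;\,M)\,\big)$$
is weakly equivalent to the $\SC_{d+1}$-algebra $\big(\Omega^{d+1}X\,;\,\Omega^{d+1}(X\,;\,Y_{1})\big)$ in case $(a)$, and to the $\ESC_{d,d+1}$-algebra $\big(\Omega^{d+1}X\,;\,\Omega^{d+1}(X\,;\,Y\,;\,X)\big)$ in case $(b)$. No assumption is made on $O'(1)$.
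\end{thm}

\begin{proof}
The first equivalence of (\ref{two}) holds for every $\C_{d}$-bimodule under $\C_{d}$ whose arity zero component is a point \cite[Main Theorems 1 and 2]{DT}. We apply it to $O'$ and to $M$, and we apply $\Omega^{d}$ to Theorem \ref{main}. The superscript $\times$ disappears because $\Omega^{d}$ only depends on the component of $\eta_{1}$, which preserves the unit.
\end{proof}

\section{Convergence of the Taylor tower for \texorpdfstring{$(l)$}{(l)}-immersions}

We fix $d\geq 1$ and $l\geq 2$, and we put $\kappa=(l-1)n-ld$. Throughout this section we assume $n-d\geq 2$ and $\kappa\geq 3$. The number $\delta=\min\{n-d-1\,,\,(\kappa-2)/l\}$ is then positive, and
\begin{equation}\label{delta}
n-d\geq\delta+1,\qquad\kappa\geq l\delta+2.
\end{equation}

\subsection{The Taylor tower}

An \textit{$l$-fold point} of a map is a set of $l$ distinct points of the source with the same image. Let $\iota:\R^{d}\to\R^{n}$ be the standard inclusion, and let $\mathcal{U}$ be the poset of open subsets of $\R^{d}$ with compact complement. For $U\in\mathcal{U}$, let $Imm_{c}(U)$ be the space of immersions $U\to\R^{n}$ which agree with $\iota$ outside a bounded set. Let $Imm_{c}^{(l)}(U)$ be the subspace of those without $l$-fold points, and put
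$$F(U)=hofib_{\iota}\big(\,Imm_{c}^{(l)}(U)\to Imm_{c}(U)\,\big).$$
So $F(\R^{d})=\Ibar$. The functor $F$ sends isotopy equivalences to weak equivalences.

Let $\mathcal{U}_{k}\subset\mathcal{U}$ consist of the disjoint unions of the complement of a closed disc and at most $k$ open discs. By definition, $T_{k}F(U)$ is the homotopy limit of the spaces $F(V)$ for $V\in\mathcal{U}_{k}$ contained in $U$. We use the following results of Weiss \cite[Sections 3--6 and 10]{We}. The map $F\to T_{k}F$ is a weak equivalence on $\mathcal{U}_{k}$. The functor $T_{k}F$ is isotopy invariant. It is also \textit{polynomial of degree at most $k$}: if $r>k$ and $A_{1},\ldots,A_{r}$ are pairwise disjoint bounded closed subsets of $U$, then the cube $S\mapsto T_{k}F(U\setminus\bigcup_{i\in S}A_{i})$ is homotopy cartesian.

\begin{thm}\label{conv}
For every $k\geq 0$, the map $F(\R^{d})\to T_{k}F(\R^{d})$ is $\big(1+(k+1)\delta\big)$-connected. Consequently $\Ibar\to T_{\infty}\Ibar$ is a weak equivalence.
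\end{thm}

The proof occupies the rest of the section. We need Goodwillie's form of the Blakers--Massey theorem.

\begin{thm}[{\cite[Theorem 2.5]{G}}]\label{BMG}
Consider a cube of spaces of dimension $r\geq 1$. For each non-empty set $T$ of directions, suppose that the face spanned by $T$ at the initial vertex is $m(T)$-cocartesian, where $m(T')\leq m(T)$ for $T'\subset T$. Then the cube is $m$-cartesian, where $m$ is the minimum of $1-r+\sum_{\alpha}m(T_{\alpha})$ over the partitions $\{T_{\alpha}\}$ of the set of directions.
\end{thm}

\subsection{Open subsets of the space of immersions}

Put $\I=Imm_{c}(\R^{d})$. It is the colimit, over the open balls $B$ centred at the origin, of the spaces $\I_{B}$ of immersions equal to $\iota$ outside $B$. Each $\I_{B}$ is open in an affine Fr\'echet space, and each compact subset of $\I$ lies in some $\I_{B}$. For a closed subset $K\subset\R^{d}$, we define
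$$\I(K)=\{\,f\in\I\ |\ f\text{ has no $l$-fold point contained in }K\,\}.$$

\begin{lmm}\label{openness}
The set $\I(K)$ is open in $\I$. Each of its compact subsets lies in $\I(K')$ for some closed neighbourhood $K'$ of $K$.
\end{lmm}

\begin{proof}
Let $f_{m}\to f$ in $\I_{B}$, and suppose that $f_{m}$ has an $l$-fold point $\tau_{m}$ within distance $1/m$ of $K$. Since $\iota$ is injective, $\tau_{m}$ meets $B$. So the points $f_{m}(\tau_{m})$ are bounded, and therefore so are the sets $\tau_{m}$. After ordering each $\tau_{m}$ and passing to a subsequence, they converge to $l$ points of $K$ with the same image under $f$. These points are distinct: $f$ is an immersion and $f_{m}\to f$ in the $C^{1}$ topology, so every point has a neighbourhood on which all but finitely many $f_{m}$ are injective. Hence $f\notin\I(K)$. Both assertions follow.
\end{proof}

Fix a smooth $q$-dimensional submanifold $W\subset\R^{d}$ without boundary, not necessarily closed. A \textit{pattern} is a finite set $T$, a partition of $T$ into $b$ blocks and a subset $T'\subset T$ of marked elements. An immersion $f$ \textit{realizes} the pattern if there is an injection $T\to\R^{d}$, sending $T'$ into $W$, such that $f$ is constant on the image of each block. The \textit{codimension} of the pattern is
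$$n(|T|-b)-d\,|T|+(d-q)|T'|.$$

\begin{lmm}\label{genpos}
Let $U'\subset U$ be open subsets of $\I$, and let $a$ and $t$ be integers. Suppose that every $f\in U\setminus U'$ realizes a pattern with at most $t$ elements and of codimension at least $a$. Then $U'\to U$ is $(a-1)$-connected.
\end{lmm}

\begin{proof}
Let $g:(D^{m},S^{m-1})\to(U,U')$ be a map with $m<a$. Its image lies in some $\I_{B}$. Approximating $g$ by a partition of unity on $D^{m}$, we may assume that $g(x)(y)$ is smooth in $(x,y)$. Choose a smooth function $\chi$ on $\R^{d}$ which is positive on $B$ and zero elsewhere. Let $E$ be the vector space of polynomial maps $\R^{d}\to\R^{n}$ of degree at most $t$, and put $g_{\pi}(x)=g(x)+\chi\pi$ for $\pi\in E$. For small $\pi$, the linear homotopy from $g$ to $g_{\pi}$ is a homotopy of maps of pairs.

Fix one of the finitely many patterns under consideration. Let $C$ be the manifold of injections $T\to\R^{d}$ sending $T'$ into $W$; its dimension is $d|T|-(d-q)|T'|$. Evaluation gives a smooth map
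$$\Psi:E\times D^{m}\times C\longrightarrow\prod_{\text{blocks }\beta}(\R^{n})^{\beta}/\text{diagonal},$$
whose target has dimension $n(|T|-b)$. At a zero of $\Psi$, each block has at most one point outside $B$, because $g_{\pi}(x)=\iota$ there. A polynomial in $E$ can take arbitrary values at $t$ distinct points. So the derivative of $\Psi$ in the direction of $E$ is surjective at every zero. The zero set is thus a manifold of dimension at most $\dim E+m-a<\dim E$, and its projection to $E$ has measure zero. For almost every small $\pi$, no $g_{\pi}(x)$ realizes any of the patterns, so $g_{\pi}$ takes its values in $U'$.
\end{proof}

\subsection{Multiple disjunction}

We start with a combinatorial lemma. It is a homotopical form of the bound on Betti numbers of monomial ideals given by Lyubeznik's resolution \cite{Ly}. Call a sequence of sets $N_{1},\ldots,N_{p}$ \textit{expanding} if $N_{j}\not\subset N_{1}\cup\cdots\cup N_{j-1}$ for every $j$.

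\begin{lmm}\label{comb}
Let $\mathcal{N}$ be a family of non-empty subsets of a finite set $V$. Let $\Gamma$ be the simplicial complex of the subsets of $V$ which contain no member of $\mathcal{N}$. Let $p$ be the maximal length of an expanding sequence in $\mathcal{N}$. Then $|\Gamma|$ is $(|V|-p-2)$-connected. If $\mathcal{N}$ does not cover $V$, then $|\Gamma|$ is contractible.
\end{lmm}

\begin{proof}
If a point of $V$ lies in no member of $\mathcal{N}$, then $\Gamma$ is a cone on that point. We prove the first assertion by induction on $|V|$. It is empty for $V=\emptyset$. By the previous case, we may choose a point $v$ in a member of $\mathcal{N}$.

The subcomplex $\Gamma'$ of simplices avoiding $v$ is the complex on $V\setminus\{v\}$ defined by the members which avoid $v$. An expanding sequence of these can be prolonged by a member containing $v$, so it has length at most $p-1$. By induction, $|\Gamma'|$ is $(|V|-p-2)$-connected. If $\{v\}\in\mathcal{N}$, then $\Gamma=\Gamma'$ and we are done.

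Otherwise, the link $\Gamma''$ of $v$ is the complex on $V\setminus\{v\}$ defined by the non-empty sets $N\setminus\{v\}$. An expanding sequence of these lifts to an expanding sequence in $\mathcal{N}$. By induction, $|\Gamma''|$ is $(|V|-p-3)$-connected. Since $|\Gamma|$ is obtained from $|\Gamma'|$ by attaching a cone on $|\Gamma''|$, the inclusion $|\Gamma'|\to|\Gamma|$ is $(|V|-p-2)$-connected. The assertion follows.
\end{proof}

\begin{pro}\label{disj}
Let $K_{0}\subset\R^{d}$ be closed, and let $r\geq 1$. Let $K_{1},\ldots,K_{r}$ be pairwise disjoint compact $q$-dimensional submanifolds of $\R^{d}$ whose boundaries lie in $K_{0}$. For $S\subset\{1,\ldots,r\}$, put $K_{S}=K_{0}\cup\bigcup_{i\in S}K_{i}$. With $\varepsilon=\delta+d-q$, the contravariant cube $S\mapsto\I(K_{S})$ is $(r+r\varepsilon)$-cocartesian and $(1+r\varepsilon)$-cartesian.
\end{pro}

\begin{proof}
The terminal vertex of the cube is $\I(K_{0})$. To each $f\in\I(K_{0})$ we attach the simplicial complex
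$$\Gamma_{f}=\{\,S\subset\{1,\ldots,r\}\ |\ f\in\I(K_{S})\,\},$$
which contains at least the empty simplex. For any such complex $\Gamma$, put
$$U_{\Gamma}=\{f\ |\ \Gamma\subset\Gamma_{f}\},\qquad U'_{\Gamma}=\{f\ |\ \Gamma\subsetneq\Gamma_{f}\}.$$
These sets are open by Lemma \ref{openness}. In what follows, all pushouts are homotopy pushouts.

\medskip\noindent\textit{Step 1: reduction to one stratum.} For open sets $V'\subset V\subset\I(K_{0})$, define
$$h(V)=\hocolim_{S\neq\emptyset}\big(V\cap\I(K_{S})\big),\qquad\theta(V\,;\,V'):h(V)\cup_{h(V')}V'\longrightarrow V.$$
The cocartesian estimate concerns the connectivity of $\theta(\I(K_{0})\,;\,\emptyset)$. If $V''\subset V'\subset V$, then $\theta(V\,;\,V'')$ is a cobase change of $\theta(V'\,;\,V'')$ followed by $\theta(V\,;\,V')$. Moreover, both $h$ and the identity functor send a union of two open sets to a homotopy pushout. So $\theta(V'\cup U\,;\,V')$ is a cobase change of $\theta(U\,;\,U\cap V')$.

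List all the complexes as $\Gamma^{1},\Gamma^{2},\ldots$, in order of non-increasing number of simplices, and put $V_{j}=U_{\Gamma^{1}}\cup\cdots\cup U_{\Gamma^{j}}$. Then $V_{0}=\emptyset$, the last $V_{j}$ is $\I(K_{0})$, and $U_{\Gamma^{j}}\cap V_{j-1}=U'_{\Gamma^{j}}$. Connectivity of maps is preserved by cobase change and by composition. So it suffices to show that $\theta(U_{\Gamma}\,;\,U'_{\Gamma})$ is $(r+r\varepsilon)$-connected for every $\Gamma$.

\medskip\noindent\textit{Step 2: the contribution of a stratum.} Write $U=U_{\Gamma}$ and $U'=U'_{\Gamma}$. If $S\in\Gamma$, then $U\subset\I(K_{S})$. If $S\notin\Gamma$, then $U\cap\I(K_{S})=U'\cap\I(K_{S})$. For $V\in\{U,U'\}$, consider the sub-diagram of $S\mapsto V\cap\I(K_{S})$ which equals $V$ for $S\in\Gamma$ and is empty otherwise. Its homotopy colimit over the non-empty sets $S$ is $V\times|\Gamma|$. The two diagrams and their sub-diagrams form a square which is a homotopy pushout at each $S$. Hence
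$$h(U)\simeq h(U')\cup_{U'\times|\Gamma|}(U\times|\Gamma|),$$
and $\theta(U\,;\,U')$ is equivalent to the map $U'\cup_{U'\times|\Gamma|}(U\times|\Gamma|)\to U$. Each homotopy fibre of this map is the join of $|\Gamma|$ with a homotopy fibre of $U'\to U$.

Let $\mathcal{N}$ be the family of minimal subsets of $\{1,\ldots,r\}$ which are not in $\Gamma$. If $\mathcal{N}$ does not cover $\{1,\ldots,r\}$, then $|\Gamma|$ is contractible and $\theta(U\,;\,U')$ is a weak equivalence. Assume that it does, and choose an expanding sequence $N_{1},\ldots,N_{p}$ in $\mathcal{N}$ of maximal length. This sequence covers $\{1,\ldots,r\}$, since it could otherwise be prolonged. By Lemma \ref{comb}, $|\Gamma|$ is $(r-p-2)$-connected.

\medskip\noindent\textit{Step 3: the codimension of the stratum.} Let $f\in U\setminus U'$, so that $\Gamma_{f}=\Gamma$. For each $j$, the map $f$ has an $l$-fold point $\tau_{j}\subset K_{N_{j}}$. By minimality of $N_{j}$, the set $\tau_{j}$ meets $K_{i}\setminus K_{0}$ for every $i\in N_{j}$. For each index $i\in N_{j}\setminus(N_{1}\cup\cdots\cup N_{j-1})$, mark one point of $\tau_{j}\cap(K_{i}\setminus K_{0})$. Let $r_{j}$ be the number of points marked at stage $j$. Then $1\leq r_{j}\leq l$ and $\sum_{j}r_{j}=r$. As the sets $K_{i}$ are disjoint, the points marked at stage $j$ do not belong to $\tau_{1}\cup\cdots\cup\tau_{j-1}$.

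We partition $T=\tau_{1}\cup\cdots\cup\tau_{p}$ by the values of $f$, and we take for $W$ the union of the interiors of the manifolds $K_{1},\ldots,K_{r}$. This gives a pattern with at most $lr$ elements, realized by $f$. The marks contribute $r(d-q)$ to its codimension. We compute the rest by adding the sets $\tau_{j}$ one at a time and using (\ref{delta}).
\begin{itemize}
\item[$\blacktriangleright$] If $f(\tau_{j})$ is a new value, we add a block of $l$ points. It contributes $\kappa\geq r_{j}\delta+2$.
\item[$\blacktriangleright$] Otherwise, we add at least $r_{j}$ points to an existing block. They contribute at least $r_{j}(n-d)\geq r_{j}\delta+1$.
\end{itemize}
The first case occurs for $j=1$. So the codimension is at least
$$a=\lceil r\varepsilon\rceil+p+1.$$
By Lemma \ref{genpos}, the homotopy fibres of $U'\to U$ are $(a-2)$-connected. Their joins with $|\Gamma|$ are $(a+r-p-2)$-connected. Hence the connectivity of $\theta(U\,;\,U')$ is at least $a+r-p-1=r+\lceil r\varepsilon\rceil$. This proves the cocartesian estimate.

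\medskip\noindent\textit{Step 4: the cartesian estimate.} The face spanned by a set $T$ of directions at the initial vertex is a cube of the same kind, with $K_{0}$ replaced by $K_{0}\cup\bigcup_{i\notin T}K_{i}$. It is therefore $|T|(1+\varepsilon)$-cocartesian. Theorem \ref{BMG} shows that the whole cube is $\big(1-r+r(1+\varepsilon)\big)$-cartesian.
\end{proof}

\subsection{Proof of the convergence theorem}

A \textit{domain} is a closed submanifold $L\subset\R^{d}$ of codimension zero with bounded complement. We write $L^{\circ}\in\mathcal{U}$ for its interior. Corners are allowed. Rounding them changes none of the homotopy types below, as one sees by flowing along an inward vector field.

\begin{cor}\label{handles}
Let $P$ be a domain and $r\geq 1$. Let $Q_{1},\ldots,Q_{r}\subset\R^{d}$ be pairwise disjoint, each being a finite disjoint union of handles of index $q$ attached to $P$. Put $L_{S}=P\cup\bigcup_{i\in S}Q_{i}$. The cube $S\mapsto F(L_{S}^{\circ})$ is $\big(1+r(\delta+d-q)\big)$-cartesian.
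\end{cor}

\begin{proof}
Let $L$ be a domain. Since $d<n$, the restriction $\I\to Imm_{c}(L)$ is a Serre fibration by the Smale--Hirsch theorem \cite{Hi}. The preimage of $Imm_{c}^{(l)}(L)$ is $\I(L)$. A collar shows that passing from $L$ to $L^{\circ}$ does not change the homotopy types of $Imm_{c}$ and $Imm_{c}^{(l)}$. So restriction gives a weak equivalence, natural in $L$,
$$hofib_{\iota}\big(\I(L)\to\I\big)\longrightarrow F(L^{\circ}).$$

Put $K_{0}=P$, and let $K_{i}$ be the union of the cores of the handles of $Q_{i}$. We claim that $\I(L_{S})\subset\I(K_{S})$ is a weak equivalence. Shrinking each handle $D^{q}\times D^{d-q}$ radially in its second factor, with a cut-off near the handle, gives a compactly supported isotopy $(\varphi_{t})_{t\geq 0}$ of $\R^{d}$ starting at the identity. It maps each of $L_{S}$ and $K_{S}$ into itself, and $\varphi_{t}(L_{S})$ lies in any given neighbourhood of $K_{S}$ for large $t$. The homotopy $f\mapsto f\circ\varphi_{t}$ thus preserves $\I(L_{S})$ and $\I(K_{S})$. By Lemma \ref{openness}, it eventually moves any compact subset of $\I(K_{S})$ into $\I(L_{S})$. This proves the claim.

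The cube of the statement is therefore equivalent to $S\mapsto hofib_{\iota}(\I(K_{S})\to\I)$. The map from its initial vertex to the homotopy limit of the others is a homotopy base change of the corresponding map for $S\mapsto\I(K_{S})$. We conclude by Proposition \ref{disj}.
\end{proof}

The remaining step is the handle induction of \cite[Theorem 2.3]{GW}. We give it in full, since $\delta$ need not be an integer.

\begin{proof}[Proof of Theorem \ref{conv}]
Say that a domain has \textit{handle dimension at most $q$} if it is obtained from the complement of an open disc by attaching finitely many handles of index at most $q$. Put $m_{q}=1+(k+1)(\delta+d-q)$. We show by induction on $q$ that $F(L^{\circ})\to T_{k}F(L^{\circ})$ is $m_{q}$-connected for every such $L$. The theorem is the case $L=\R^{d}$ and $q=d$.

Let $q=0$. Then $L$ is the disjoint union of the complement $P$ of an open disc and of discs $Q_{1},\ldots,Q_{j}$. We may assume $j>k$. For $H=F$ or $H=T_{k}F$, put
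$$H_{t}=\holim_{|S|\leq t}H(L_{S}^{\circ}),$$
so that $H_{j}\simeq H(L^{\circ})$. The map $H_{t}\to H_{t-1}$ is a homotopy base change of the product, over the sets $S$ with $|S|=t$, of the maps $H(L_{S}^{\circ})\to\holim_{S'\subsetneq S}H(L_{S'}^{\circ})$. For $t>k$, these maps are $m_{0}$-connected when $H=F$, by Corollary \ref{handles}. They are weak equivalences when $H=T_{k}F$, which is polynomial. Finally, $F_{k}\to(T_{k}F)_{k}$ is a weak equivalence, because $L_{S}^{\circ}\in\mathcal{U}_{k}$ for $|S|\leq k$. This settles the case $q=0$.

Let $q>0$. We may assume that the handles of index $q$ are attached last and are disjoint. Choose disjoint closed discs $D_{0},\ldots,D_{k}$ in the interior of $D^{q}$. Let $Q_{i}$ be the union of the subsets $D_{i}\times D^{d-q}$ of all these handles, and let $P$ be the closure of $L\setminus\bigcup_{i}Q_{i}$. Then $Q_{i}$ is a union of $q$-handles attached to $P$, and $L=L_{\{0,\ldots,k\}}$.

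A $q$-disc with at least one hole is obtained from a collar of its outer boundary by attaching handles of index $q-1$. So $L_{S}$ has handle dimension at most $q-1$ for every proper subset $S$ of $\{0,\ldots,k\}$. Taking homotopy limits over the proper subsets, we get a commutative square
$$
\begin{array}{ccc}
F(L^{\circ})&\longrightarrow&\holim_{S}F(L_{S}^{\circ})\\[3pt]
\downarrow&&\downarrow\\[3pt]
T_{k}F(L^{\circ})&\longrightarrow&\holim_{S}T_{k}F(L_{S}^{\circ}).
\end{array}
$$
The top map is $m_{q}$-connected by Corollary \ref{handles}. The bottom map is a weak equivalence, since $T_{k}F$ is polynomial. By induction, the right map is a homotopy limit of $m_{q-1}$-connected maps, over a poset whose nerve has dimension $k$. So it is $(m_{q-1}-k)$-connected, and $m_{q-1}-k\geq m_{q}$. The left map is therefore $m_{q}$-connected.

Since $\delta>0$, the connectivity $m_{d}$ tends to infinity with $k$, which gives the last assertion.
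\end{proof}

\section{The pair of long embeddings and long \texorpdfstring{$(l)$}{(l)}-immersions}

Let $\C_{n}^{(l)}$ be the $\C_{n}$-bimodule of configurations of little cubes in which no $l$ cubes have a common interior point. Its arity zero component is a point, and the inclusion $\eta_{2}:\C_{n}\to\C_{n}^{(l)}$ is a map of $\C_{n}$-bimodules. For $n>d$ and $l\geq 2$, Dobrinskaya and Turchin \cite[Theorem 11.2]{DoT} prove that
\begin{equation}\label{dot}
T_{\infty}\Ibar\simeq Ibimod^{h}_{\C_{d}}(\C_{d}\,;\,\C_{n}^{(l)}).
\end{equation}

\begin{cor}\label{model}
If $n-d\geq 2$ and $(l-1)n-ld\geq 3$, then
$$\Ibar\simeq Ibimod^{h}_{\C_{d}}(\C_{d}\,;\,\C_{n}^{(l)})\simeq\Omega^{d}Bimod^{h}_{\C_{d}}(\C_{d}\,;\,\C_{n}^{(l)}).$$
\end{cor}

\begin{proof}
Combine Theorem \ref{conv}, the equivalence (\ref{dot}) and the first equivalence of (\ref{two}).
\end{proof}

Let $X\to Y\to X\times X$ be the reflexive graph of Construction \ref{graph} associated to $\eta_{1}:\C_{d}\to\C_{n}$ and $\eta_{2}$. Since $\C_{n}(1)$ is contractible, we have $X\simeq Operad^{h}(\C_{d}\,;\,\C_{n})$.

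\begin{thm}\label{appl}
If $n-d\geq 3$ and $(l-1)n-ld\geq 3$, then the pair
$$\big(\,\Ebar\,;\,\Ibar\,\big)$$
is weakly equivalent to the $\ESC_{d,d+1}$-algebra
$$\big(\,\Omega^{d+1}X\,;\,\Omega^{d+1}(X\,;\,Y\,;\,X)\,\big),\qquad X\simeq Operad^{h}(\C_{d}\,;\,\C_{n}).$$
If $n-d=2$ and $(l-1)n-ld\geq 3$, the same holds with the first space replaced by $T_{\infty}\Ebar$. For all $n>d$ and $l\geq 2$, it holds with both spaces replaced by the limits of their Taylor towers.
\end{thm}

\begin{proof}
By (\ref{dot}), applied with the multiplicities $2$ and $l$, the pair of limits is the pair of Theorem \ref{maind} for $O'=\C_{n}$ and $M=\C_{n}^{(l)}$. This gives the last assertion. The other two follow from it by Corollary \ref{model} and, for $n-d\geq 3$, by (\ref{emb}).
\end{proof}

\begin{rmk}\label{open}
The condition $(l-1)n-ld\geq 3$ can be written $l\geq 1+(d+3)/(n-d)$. We do not prove convergence for the values $l\geq 3$ below this bound; in codimension at least three, such values exist only if $d\geq 4$. Also, Theorem \ref{appl} is an equivalence of pairs of spaces, like the corresponding statement of \cite{D1}. It gives a delooping of the type asked for in \cite{DT}, but we do not compare the action of Construction \ref{typ} with the geometric action described there.
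\end{rmk}

\begin{thebibliography}{99}\small

\bibitem{AS} G. Arone and F. \v Sar\v cevi\'c, \textit{Intrinsic convergence of the homological Taylor tower for $r$-immersions in $\R^n$}, Homology Homotopy Appl. 26(2) (2024), 163--192.

\bibitem{AT} G. Arone and V. Turchin, \textit{On the rational homology of high-dimensional analogues of spaces of long knots}, Geom. Topol. 18 (2014), 1261--1322.

\bibitem{BM} C. Berger and I. Moerdijk, \textit{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003).

\bibitem{BW} P. Boavida de Brito and M. Weiss, \textit{Spaces of smooth embeddings and configuration categories}, J. Topol. 11 (2018).

\bibitem{CM} D.-C. Cisinski and I. Moerdijk, \textit{Dendroidal sets and simplicial operads}, J. Topol. 6 (2013).

\bibitem{DL} F. De Leger, \textit{Polynomial $2$-monads and delooping}, arXiv:2605.25222.

\bibitem{DoT} N. Dobrinskaya and V. Turchin, \textit{Homology of non-$k$-overlapping discs}, Homology Homotopy Appl. 17(2) (2015), 261--290.

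\bibitem{D1} J. Ducoulombier, \textit{From maps between coloured operads to Swiss-Cheese algebras}, arXiv:1603.07162.

\bibitem{D2} J. Ducoulombier, \textit{Delooping derived mapping spaces of bimodules over an operad}, arXiv:1704.07062.

\bibitem{DFT} J. Ducoulombier, B. Fresse and V. Turchin, \textit{Projective and Reedy model category structures for (infinitesimal) bimodules over an operad}, Appl. Categ. Structures 30 (2022).

\bibitem{DT} J. Ducoulombier and V. Turchin, \textit{Delooping the functor calculus tower}, arXiv:1708.02203.

\bibitem{DTW} J. Ducoulombier, V. Turchin and T. Willwacher, \textit{On the delooping of (framed) embedding spaces}, arXiv:1811.12816.

\bibitem{DH} W. Dwyer and K. Hess, \textit{Long knots and maps between operads}, Geom. Topol. 16 (2012), 919--955.

\bibitem{F} B. Fresse, \textit{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

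\bibitem{G} T. Goodwillie, \textit{Calculus II: analytic functors}, K-Theory 5 (1992), 295--332.

\bibitem{GK} T. Goodwillie and J. Klein, \textit{Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015).

\bibitem{GW} T. Goodwillie and M. Weiss, \textit{Embeddings from the point of view of immersion theory II}, Geom. Topol. 3 (1999), 103--118.

\bibitem{HM} V. Hinich and I. Moerdijk, \textit{On the equivalence of Lurie's $\infty$-operads and dendroidal $\infty$-operads}, arXiv:2206.14033.

\bibitem{Hi} M. Hirsch, \textit{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem{Ho} T. Hoang, \textit{Mapping spaces between operads in relation to bimodules}, arXiv:2312.07906.

\bibitem{Lu} J. Lurie, \textit{Higher Algebra}, 2017.

\bibitem{Ly} G. Lyubeznik, \textit{A new explicit finite free resolution of ideals generated by monomials in an $R$-sequence}, J. Pure Appl. Algebra 51 (1988).

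\bibitem{PS} D. Pavlov and J. Scholbach, \textit{Admissibility and rectification of colored symmetric operads}, J. Topol. 11 (2018).

\bibitem{Re} C. Rezk, \textit{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

\bibitem{Ro} M. Robertson, \textit{Spaces of operad structures}, arXiv:1111.3904.

\bibitem{SSV} B. Schreiner, F. \v Sar\v cevi\'c and I. Voli\'c, \textit{Low stages of the Taylor tower for $r$-immersions}, Involve 13 (2020), 51--75.

\bibitem{T} V. Turchin, \textit{Delooping totalization of a multiplicative operad}, J. Homotopy Relat. Struct. 9 (2014).

\bibitem{V} V. Vassiliev, \textit{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.

\bibitem{We} M. Weiss, \textit{Embeddings from the point of view of immersion theory I}, Geom. Topol. 3 (1999), 67--101.

\bibitem{Wi} T. Willwacher, \textit{(Non-)formality of the extended Swiss Cheese operads}, arXiv:1706.02945.

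\end{thebibliography}
\end{document}
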